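\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Z}{{{\mathbb Z}^d}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Oscillator lattices on the resolvent algebra. \\
A short construction of dynamics and states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Buchholz has shown that a lattice of harmonic oscillators, coupled by a
continuous nearest neighbor potential vanishing at infinity, evolves by
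automorphisms of the resolvent algebra, that this evolution is pointwise norm
continuous on a weakly dense subalgebra, and that it has regular equilibrium
and ground states. A short proof of this theorem is given. The stability of
the algebras follows from a product formula, the thermodynamic limit from a
direct comparison of two evolutions, and the regularity of the states from one
inequality for a shift operator. This inequality covers all temperatures and
the ground states at once.
\end{abstract}

\section{Introduction}

The resolvent algebra of Buchholz and Grundling \cite{BuGr} is a
C*-algebraic version of the canonical commutation relations which, unlike the
Weyl algebra, is preserved by many interacting time evolutions. A basic
infinite example is a lattice of harmonic oscillators whose nearest neighbors
are coupled by a continuous potential vanishing at infinity. The chain was
treated in \cite{BuGr}. For lattices of arbitrary dimension, Buchholz proved
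the following theorem \cite[Props.~3.4, 4.7, 5.3]{Bu1}.\footnote{All
references to the content of \cite{Bu1}, including the restriction to high
temperatures, are to the preprint of May 2016.} The dynamics with interaction
in a finite region preserve the resolvent algebra and converge in the
thermodynamic limit. They and their limit also preserve the subalgebra
generated by the local compact operators and act pointwise norm continuously
on it. The limit dynamics has regular primary KMS states at high temperatures,
and it has regular pure ground states.

The purpose of this article is to give a short proof of all these assertions,
with no condition on the temperature. In \cite{Bu1} the dynamics is obtained
from a Dyson series, whose terms are localized with the help of the ideal
structure of the algebra and then counted. The KMS states are obtained from
partially singular states and Araki's perturbation theory, and the ground
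states need an estimate of their own. Kanda and Matsui \cite{KaMa} treat
chains with Schwartz potentials. They combine the Dyson series with
Lieb--Robinson bounds and prove that the regular KMS state exists and is
unique.

We replace these tools by three elementary arguments. First, the unitaries
normalizing the two algebras form a norm closed group. So it suffices to
approximate a time step by an element of this group, up to an error of second
order. Second, the interaction acts on a local observable through a unitary
cocycle which is driven only by the adjacent bonds. Comparing two such
cocycles gives the thermodynamic limit for all times. Third, the shift which
removes $m$ quanta from an oscillator lowers the harmonic energy in proportion
to $m$, but changes the interaction energy by a bounded amount. In equilibrium
it can therefore act only with probability of order $1/m$, and this implies
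regularity.

Several ingredients are due to others. The compactness of time averages of the
potential was found in \cite{BuGr}. The device of squaring the average, the
subalgebra, and the plan of first constructing the states on it come from
\cite{Bu1}; compactness arguments close to ours also appear in
\cite{Bu2,DeLaLe}. Our product formula is of Trotter type, with the first term
of the Magnus expansion \cite{Ma} as its step. The comparison of cocycles
adapts the iteration behind the Lieb--Robinson bounds, from which the
existence of the limit on the algebra of all quasilocal operators is known
\cite{LiRo,NaSchSiStZa,NaSi}. The estimate for the shift is a linearized case
of the energy--entropy inequality of Roepstorff, Araki and Sewell, cf.\
\cite[Thm.~5.3.15]{BrRo} and \cite{FaVe}. Narnhofer \cite{Na} has applied that
inequality to approximate eigenoperators in order to study local normality in
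other models. None of the results mentioned in this paragraph is assumed
below.

Sec.~2 fixes the notation and supplies the one compactness lemma which is
needed. The dynamics is constructed in Sec.~3, the equilibrium states in
Sec.~4 and the ground states in Sec.~5. Some remarks on the scope of the
argument close the article.

\section{Preliminaries}

The letters $\Lambda, M, X$ denote finite subsets of $\Z$, and $|X|$ is the
number of points in $X$. Let
$\cH_\Lambda \doteq \bigotimes_{\lambda \in \Lambda} L^2(\RR^d)$, with
position and momentum operators $Q_\lambda, P_\lambda$. The bounded operators
on $\cH_\Lambda$ are denoted by $\cB(\Lambda)$ and the compact ones by
$\cC(\Lambda)$. For $\Lambda \subset M$ we embed $\cB(\Lambda)$ into $\cB(M)$
by tensoring with $1$.

\medskip
\noindent \textbf{Definition:} The resolvent algebra
$\cR(\Lambda) \subset \cB(\Lambda)$ is the C*-algebra generated by
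\[
\Big( ic + \sum_{\lambda \in \Lambda}
(\xi_\lambda \cdot P_\lambda + \eta_\lambda \cdot Q_\lambda) \Big)^{-1},
\qquad c \in \RR \setminus \{0\}, \quad \xi_\lambda, \eta_\lambda \in \RR^d .
\]
The C*-algebra generated by $1$ and the algebras $\cC(\lambda)$,
$\lambda \in \Lambda$, is denoted by $\cK(\Lambda)$. The C*-inductive limits
of the three nets are $\cB(\Z)$, $\cR(\Z)$ and $\cK(\Z)$. A representation of
a resolvent algebra is \emph{regular} if it maps the above resolvents to
injective operators, and a state is regular if its GNS representation is.

\medskip
These are the algebras of \cite{Bu1}, because the Schr\"odinger representation
of the abstract resolvent algebra is faithful \cite[Thm.~4.10]{BuGr} and
$\cK(\Lambda)$ contains $\cC(X) = \bigotimes_{\lambda \in X} \cC(\lambda)$ for
all $X \subset \Lambda$. Note that $\cK(\Z)$ is separable.

We fix a frequency $\varpi > 0$ and a real potential $V \in C_0(\RR^d)$. A
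\emph{bond} is an ordered pair $b = (\lambda, \mu)$ of nearest neighbors, also
regarded as a set of two points. Put
\[
H^{(0)}_M \doteq \tfrac12 \sum_{\lambda \in M}
(P_\lambda^2 + \varpi^2 Q_\lambda^2), \qquad
V_b \doteq V(Q_\lambda - Q_\mu), \qquad
V_\Lambda \doteq \sum_{b \subset \Lambda} V_b .
\]
Each point lies in $4d$ bonds, so
\begin{equation} \label{kappa}
\sum_{b \, : \, b \cap X \neq \emptyset} \| V_b \| \leq \kappa \, |X| ,
\qquad \kappa \doteq 4d \, \| V \| .
\end{equation}
The dynamics with interaction in $\Lambda$ is given for $A \in \cB(M)$,
$M \supset \Lambda$, by
\begin{equation} \label{dyn}
\alpha^\Lambda_t(A) \doteq e^{itH} A \, e^{-itH}, \qquad
H \doteq H^{(0)}_M + V_\Lambda .
\end{equation}
This is consistent with enlarging $M$ and thus defines a group of
automorphisms of $\cB(\Z)$. For empty $\Lambda$ one obtains the harmonic
dynamics $\alpha^{(0)}$, and we abbreviate $A(s) \doteq \alpha^{(0)}_s(A)$.
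Integrals and derivatives of operator functions are taken in the strong
operator topology of a space $\cH_M$.

Recall that on $L^2(\RR^n)$ the closed linear span of the products $f(Q) g(P)$,
$f, g \in C_0(\RR^n)$, is the algebra of compact operators. Indeed, for
Schwartz functions their kernels have the form $f(x) \check g(x-y)$, and these
are total in $L^2(\RR^{2n})$. By the Stone--Weierstrass theorem, $f(Q)$ and
$g(P)$ lie in the C*-algebra generated by the resolvents of the components of
$Q$ and $P$. Hence so do all compact operators, and in particular
$\cK(\Lambda) \subset \cR(\Lambda)$. Next, if $\sin(\varpi s) \neq 0$, the
harmonically evolved position is
\[
Q(s) = \cos(\varpi s) \, Q + \frac{\sin(\varpi s)}{\varpi} \, P
= \frac{\sin(\varpi s)}{\varpi} \; e^{-iaQ^2/2} P \, e^{iaQ^2/2},
\qquad a = \varpi \cot(\varpi s) .
\]
So for $\sin(\varpi(s-r)) \neq 0$ the pair $Q(r), Q(s)$ is unitarily
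equivalent to $Q, cP$ with some $c \neq 0$. Consequently, for almost all
$(r,s)$,
\begin{equation} \label{compact}
\overline{\operatorname{span}} \,
\{ f(Q(r)) \, g(Q(s)) : f, g \in C_0(\RR^n) \}
= \{ \text{compact operators on } L^2(\RR^n) \} .
\end{equation}

\begin{lemma} \label{l2.1}
Let $b = (\lambda, \mu)$ be a bond in $M$, let $\tau \in \RR$, and let
$W_b \doteq \int_0^\tau ds \, V_b(s)$. Then $W_b \in \cR(M)$ and
$[W_b, \cK(M)] \subset \cK(M)$.
\end{lemma}

\begin{proof}
If $s \mapsto T_s$ is strongly continuous and $T_r^* T_s$ is compact for
almost all $(r,s)$, then $\int_0^\tau ds \, T_s$ is compact. For if
$\Phi_k \to 0$ weakly, dominated convergence gives
\[
\Big\| \int_0^\tau \! ds \, T_s \Phi_k \Big\|^2
= \int_0^\tau \! dr \int_0^\tau \! ds \,
\langle \Phi_k, T_r^* T_s \Phi_k \rangle \to 0 .
\]
We use this criterion twice.

In the coordinates $Q_\pm = (Q_\lambda \pm Q_\mu)/\sqrt2$ the two oscillators
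of $b$ again form two independent oscillators of frequency $\varpi$. The
operators $T_s = V_b(s) = V(\sqrt2 \, Q_-(s))$ act only on the tensor factor
belonging to $Q_-$, and there they satisfy the criterion by \eqref{compact}.
Thus $W_b$ is compact on that factor. It therefore lies in the C*-algebra
generated by the resolvents of the components of $Q_-$ and
$P_- = (P_\lambda - P_\mu)/\sqrt2$, which is contained in $\cR(M)$.

Now let $C \in \cC(\lambda)$ and take $T_s = C \, V_b(s)$ on
$\cH_b = L^2(\RR^{2d})$. Approximating $C^*C$ by means of \eqref{compact}, we
see that for almost all $(r,s)$ the operator $T_r^* T_s$ is a norm limit of
linear combinations of products
\[
\big( V_b(r) \, f(Q_\lambda(r)) \big) \,
\big( g(Q_\lambda(s)) \, V_b(s) \big) , \qquad f, g \in C_0(\RR^d) .
\]
The functions $V(x-y) f(x)$ and $g(x) V(x-y)$ belong to $C_0(\RR^{2d})$, so
these products are compact by \eqref{compact} with $n = 2d$. Hence $C W_b$ and
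$W_b C = (C^* W_b)^*$ lie in $\cC(b) \subset \cK(M)$. The same holds for
$C \in \cC(\mu)$, and operators at other points commute with $W_b$. So the
bounded derivation $[W_b, \cdot \,]$ maps the generators of $\cK(M)$, and
hence all of $\cK(M)$, into $\cK(M)$.
\end{proof}

\section{Dynamics}

Both lemmas of this section rest on Duhamel's formula. If $H$ is selfadjoint
and $B$ is bounded and selfadjoint, the unitaries
$u_t \doteq e^{itH} e^{-it(H-B)}$ satisfy
\begin{equation} \label{duhamel}
\dot u_t = i \, e^{itH} B \, e^{-it(H-B)} , \qquad
\| u_t - 1 \| \leq |t| \, \| B \| .
\end{equation}
(Differentiate on the domain of $H$; the integrated identity extends to all
vectors.)

\begin{lemma} \label{l3.1}
For $M \supset \Lambda$ and $t \in \RR$, the automorphism $\alpha^\Lambda_t$
maps each of the algebras $\cR(M)$ and $\cK(M)$ onto itself.
\end{lemma}

\begin{proof}
The unitaries on $\cH_M$ whose adjoint action maps each of the two algebras
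onto itself form a norm closed group $\cG$. It contains $e^{i\tau H^{(0)}_M}$,
since the harmonic dynamics permutes the resolvents and preserves each
$\cC(\lambda)$. Let $W \doteq \int_0^\tau ds \, V_\Lambda(s)$. By
Lemma~\ref{l2.1}, both algebras are stable under $[W, \cdot \,]$, hence under
$\Ad e^{\pm iW} = \exp(\pm i [W, \cdot \,])$. So $e^{iW} \in \cG$.

Apply \eqref{duhamel} with $H$ as in \eqref{dyn} and $B = V_\Lambda$. Then
$\dot u_s = i u_s V_\Lambda(s)$, and therefore
\[
u_\tau - 1 - iW = i \int_0^\tau \! ds \, (u_s - 1) \, V_\Lambda(s) .
\]
This has norm at most $\tau^2 \| V_\Lambda \|^2/2$, and so has
$e^{iW} - 1 - iW$. Hence
$\| e^{i\tau H} - e^{iW} e^{i\tau H^{(0)}_M} \| \leq \tau^2 \| V_\Lambda \|^2$.
Choosing $\tau = t/n$ and taking $n$-th powers of these unitaries, we obtain
\[
\big\| e^{itH} - \big( e^{iW} e^{i\tau H^{(0)}_M} \big)^n \big\|
\leq t^2 \, \| V_\Lambda \|^2 / n .
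\]
Since $\cG$ is closed, $e^{itH} \in \cG$.
\end{proof}

The second lemma controls the dependence on $\Lambda$. Distances are measured
by the number of steps between nearest neighbors.

\begin{lemma} \label{l3.2}
Let $A \in \cB(X)$, $t \in \RR$ and $n \in \NN_0$.
\begin{itemize}
\item[(i)] For every $\Lambda$ one has
$\| \alpha^\Lambda_t(A) - \alpha^{(0)}_t(A) \|
\leq 2 \kappa \, |t| \, |X| \, \| A \|$.
\item[(ii)] If $\Lambda$ and $\Lambda'$ both contain all points at distance at
most $n$ from $X$, then
\[
\| \alpha^\Lambda_t(A) - \alpha^{\Lambda'}_t(A) \|
\leq 2 \, |X| \, \| A \| \, \frac{(4 \kappa |t|)^n}{n!} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We work on $\cH_M$, where $M$ contains all sets involved.

(i) Apply \eqref{duhamel} with $H$ as in \eqref{dyn} and with $B$ the sum of
the $V_b$ over those bonds in $\Lambda$ which meet $X$. In $H - B$ the
oscillators of $X$ are free and decoupled from the rest, so
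\begin{equation} \label{cocycle}
\alpha^\Lambda_t(A) = u_t \, \alpha^{(0)}_t(A) \, u_t^* , \qquad
\dot u_t = i \, \alpha^\Lambda_t(B) \, u_t .
\end{equation}
As $\| u_t - 1 \| \leq \kappa |t| |X|$ by \eqref{kappa}, the claim follows.

(ii) We use induction on $n$, for all $X$ simultaneously. The case $n = 0$ is
trivial. If the hypothesis holds with $n+1$, then $\Lambda$ and $\Lambda'$
lead to the same operator $B$. Each bond occurring in $B$ is a set of two
points which satisfies the hypothesis with $n$. So the induction assumption
and \eqref{kappa} give
\[
\| \alpha^{\Lambda'}_s(B) - \alpha^\Lambda_s(B) \|
\leq 4 \kappa \, |X| \, (4 \kappa |s|)^n / n! \, .
\]
Let $u'$ be the cocycle belonging to $\Lambda'$. By \eqref{cocycle},
\[
\tfrac{d}{ds} \, \langle u_s \Phi, u'_s \Psi \rangle
= i \, \big\langle u_s \Phi,
\big( \alpha^{\Lambda'}_s(B) - \alpha^\Lambda_s(B) \big) \, u'_s \Psi
\big\rangle , \qquad \Phi, \Psi \in \cH_M .
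\]
Integration yields
$\| u'_t - u_t \| = \| u_t^* u'_t - 1 \|
\leq |X| \, (4 \kappa |t|)^{n+1}/(n+1)!$.
The first relation in \eqref{cocycle} turns this into the claim for $n+1$.
\end{proof}

We arrive at the first part of the theorem, cf.\ \cite[Prop.~3.4]{Bu1}.

\begin{proposition} \label{p3.3}
Let $V \in C_0(\RR^d)$ be real.
\begin{itemize}
\item[(i)] The limit
$\alpha_t(A) \doteq \lim_{\Lambda \nearrow \Z} \alpha^\Lambda_t(A)$ exists in
norm for all $A \in \cB(\Z)$ and $t \in \RR$, uniformly on the unit ball of
each $\cB(X)$. It defines a group of automorphisms of $\cB(\Z)$.
\item[(ii)] The groups $\alpha^\Lambda$ and $\alpha$ restrict to groups of
automorphisms of $\cR(\Z)$ and of $\cK(\Z)$. On $\cK(\Z)$ they are pointwise
norm continuous, so they define C*-dynamical systems.
\item[(iii)] $\cK(\Z)$ is weakly dense in $\cR(\Z)$ in every regular
representation.
\end{itemize}
\end{proposition}

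\begin{proof}
(i) Lemma~\ref{l3.2}(ii) gives the convergence on each $\cB(X)$. Since the
$\alpha^\Lambda_t$ are isometric, the convergence extends to $\cB(\Z)$ and the
group law passes to the limit. Thus $\alpha_t$ is a $*$-homomorphism with
inverse $\alpha_{-t}$.

(ii) By Lemma~\ref{l3.1}, the two closed subalgebras are stable under all
$\alpha^\Lambda_{\pm t}$, hence under $\alpha_{\pm t}$. For
$C \in \cC(\lambda)$ one has $\| \alpha^{(0)}_t(C) - C \| \to 0$ as $t \to 0$,
because $C$ is compact on $\cH_\lambda$. By Lemma~\ref{l3.2}(i), which is
uniform in $\Lambda$, the same is true of $\alpha^\Lambda$ and $\alpha$. These
operators $C$ and the unit generate $\cK(\Z)$.

(iii) Regular representations of $\cR(\Lambda)$ correspond to regular
representations of the Weyl relations \cite[Cor.~4.4]{BuGr}. By the
Stone--von Neumann theorem they are multiples of the defining one, where
$\cC(\Lambda)$ is weakly dense.
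\end{proof}

\section{Equilibrium states}

A state $\omega$ is a KMS state for a dynamics $\gamma$ at inverse temperature
$0 < \beta < \infty$ if each function $t \mapsto \omega(A \gamma_t(B))$ has a
bounded continuous extension to the strip $0 \leq \operatorname{Im} z \leq \beta$
which is analytic inside and equals $\omega(\gamma_t(B) A)$ at $t + i\beta$.
If $\omega$ is $\gamma$-invariant with GNS representation
$(\pi, \cH, \Omega)$, we define unitaries by
$U_t \, \pi(A) \Omega \doteq \pi(\gamma_t(A)) \Omega$. An invariant state is a
ground state, or a KMS state at $\beta = \infty$, if $U$ is strongly
continuous and has a nonnegative generator. We use the following textbook
facts about unital C*-dynamical systems \cite{BrRo}.
\begin{itemize}
\item[(a)] Let $\gamma^n_t \to \gamma_t$ pointwise in norm for each $t$, and
let $\omega_n$ be KMS states for $\gamma^n$ at
$\beta_n \to \beta \in (0, \infty]$. Then every weak-$*$ limit point of the
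$\omega_n$ is a KMS state for $\gamma$ at $\beta$ (5.3.25).
\item[(b)] The KMS states at $\beta \in (0, \infty]$ are invariant and form a
weak-$*$ compact convex set. Its extreme points are primary if
$\beta < \infty$ and pure if $\beta = \infty$ (5.3.3, 5.3.19, 5.3.30, 5.3.37).
\item[(c)] For a KMS state at $\beta < \infty$, the vector $\Omega$ defines a
KMS state for $\Ad U$ on the weak closure of the represented algebra (5.3.4,
5.3.7).
\end{itemize}

Let $E_m(\lambda) \in \cC(\lambda)$, $m \in \NN$, be the projection onto the
span of those Hermite eigenfunctions of the oscillator at $\lambda$ whose $d$
quantum numbers are all less than $m$.

\medskip
\noindent \textbf{Definition:} A state $\omega$ on $\cK(\Z)$ is \emph{tight}
if $\lim_m \omega(1 - E_m(\lambda)) = 0$ for every $\lambda \in \Z$.

\medskip
The operator $H$ in \eqref{dyn} is a bounded perturbation of $H^{(0)}_M$, so
$e^{-\beta H}$ is of trace class by the min-max principle. The density
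matrices $e^{-\beta H} / \Tr e^{-\beta H}$ on $\cH_M$, $M \supset \Lambda$,
are consistent and define a state $\omega^\Lambda_\beta$ on $\cB(\Z)$. It is a
Gibbs state on each $\cB(M)$, hence a KMS state for $\alpha^\Lambda$. The next
lemma shows that these states are tight, uniformly in $\Lambda$.

\begin{lemma} \label{l4.1}
For all $\Lambda$, $\lambda$, $m$ and $0 < \beta < \infty$,
\[
\omega^\Lambda_\beta(1 - E_m(\lambda))
\leq \frac{d \, (2 \kappa + \beta^{-1})}{m \varpi} .
\]
\end{lemma}

\begin{proof}
Choose $M \supset \Lambda \cup \{\lambda\}$ and fix one of the $d$ quantum
numbers at $\lambda$. Let $S$ be the shift which lowers it by $m$, that is,
$S |n\rangle = |n-m\rangle$ for $n \geq m$ and $S |n\rangle = 0$ otherwise.
Then $\| S \| = 1$, and $S^*S$ projects onto the values $n \geq m$. The
operator $S$ preserves the common domain of $H^{(0)}_M$ and $H$, where
\[
[H, S] = - m \varpi \, S + [V_\Lambda, S] , \qquad
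\| [V_\Lambda, S] \| \leq 2 \kappa .
\]
Let $\Psi_k$ be an orthonormal eigenbasis of $H$, with eigenvalues
$\varepsilon_k$ and Gibbs weights $p_k$, and put
$S_{lk} \doteq \langle \Psi_l, S \Psi_k \rangle$. For each $k$,
\begin{equation} \label{balance}
\sum_l (\varepsilon_l - \varepsilon_k) \, |S_{lk}|^2
= \langle S \Psi_k, [H,S] \Psi_k \rangle
\leq 2 \kappa - m \varpi \, \| S \Psi_k \|^2 .
\end{equation}
Since $x \geq - e^{-x}$ for all real $x$, we have
$p_k \, (\varepsilon_l - \varepsilon_k) \geq - p_l / \beta$. Multiply
\eqref{balance} by $p_k$, insert this bound and sum over $k$. As
$\sum_k |S_{lk}|^2 \leq 1$, the result is
\[
- \beta^{-1} \leq 2 \kappa - m \varpi \, \omega^\Lambda_\beta(S^*S) .
\]
Finally, $1 - E_m(\lambda)$ is dominated by the sum of the $d$ commuting
projections $S^*S$.
\end{proof}

Tightness can be retained when passing to extremal states.

\begin{lemma} \label{l4.2}
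If a weak-$*$ compact convex set of states on $\cK(\Z)$ contains a tight state
$\omega$, it has a tight extreme point.
\end{lemma}

\begin{proof}
The set is metrizable because $\cK(\Z)$ is separable. By Choquet's theorem
\cite[Sec.~3]{Ph}, $\omega$ is thus the barycenter of a probability measure
$\nu$ carried by its extreme points. The nonnegative functions
$\varphi \mapsto \varphi(1 - E_m(\lambda))$ decrease with $m$, and their
integrals $\omega(1 - E_m(\lambda))$ tend to zero. So they tend to zero
$\nu$-almost everywhere. Since $\Z$ is countable, almost every $\varphi$ is
tight.
\end{proof}

It remains to pass from $\cK(\Z)$ to the resolvent algebra.

\begin{lemma} \label{l4.3}
Let $\omega$ be a tight $\alpha$-invariant state on $\cK(\Z)$. Its GNS
representation extends to a regular representation $\pi$ of $\cR(\Z)$ on the
same Hilbert space, such that $\pi(\cR(\Z))'' = \pi(\cK(\Z))''$ and
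\begin{equation} \label{covariance}
\pi(\alpha_t(A)) = U_t \, \pi(A) \, U_t^* , \qquad A \in \cR(\Z), \ t \in \RR .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\omega$ to a state on $\cB(\Z)$ by the Hahn--Banach theorem, and let
$(\pi, \cH, \Omega)$ be the GNS representation of the extension. The
projection $E \doteq \prod_{\lambda \in X} E_m(\lambda)$ has finite rank on
$\cH_X$, and $\omega(1 - E) \leq \sum_{\lambda \in X} \omega(1 - E_m(\lambda))$
tends to zero as $m \to \infty$. By the Cauchy--Schwarz inequality,
\[
| \omega(A) - \omega(EAE) | \leq 2 \, \omega(1-E)^{1/2} \, \| A \| .
\]
So on each $\cB(X)$ the state $\omega$ is a norm limit of normal functionals,
hence normal. The functionals $\omega(B^* \cdot B)$ with
$B \in \bigcup_M \cB(M)$ are then normal on $\cB(X)$ as well. Since the
vectors $\pi(B) \Omega$ are dense, $\pi$ is normal on each $\cB(X)$, that is,
a multiple of the defining representation. It follows that $\pi$ is regular on
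$\cR(\Z)$ and that $\pi(\cB(X)) \subset \pi(\cC(X))''$. Thus
$\pi(\cK(\Z))'' = \pi(\cB(\Z))''$. In particular $\Omega$ is cyclic for
$\pi(\cK(\Z))$, so $\pi$ extends the GNS representation of the given state.

By the definition of $U$, relation \eqref{covariance} holds for
$A \in \cC(X)$. Its right hand side is normal in $A \in \cB(X)$. So is its
left hand side, being by Proposition~\ref{p3.3}(i) the limit of the normal
maps $\pi \circ \alpha^\Lambda_t$, uniformly on the unit ball. Hence the
relation holds on every $\cB(X)$, and by continuity on $\cB(\Z)$.
\end{proof}

The second part of the theorem follows. It contains \cite[Prop.~4.7]{Bu1},
where $\beta \| V \|$ is assumed to be small.

\begin{proposition} \label{p4.4}
For every real $V \in C_0(\RR^d)$ and every $0 < \beta < \infty$, the dynamics
$\alpha$ of $\cR(\Z)$ has a regular primary KMS state at inverse temperature
$\beta$.
\end{proposition}

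\begin{proof}
Let $\Lambda_n \nearrow \Z$ and take a weak-$*$ limit point of the states
$\omega^{\Lambda_n}_\beta$ on $\cK(\Z)$. It is a KMS state for $\alpha$ by
Proposition~\ref{p3.3} and (a), and it is tight by Lemma~\ref{l4.1}. By (b)
and Lemma~\ref{l4.2} there is a tight primary KMS state on $\cK(\Z)$. Extend
its GNS representation according to Lemma~\ref{l4.3}. The state
$\langle \Omega, \pi(\cdot) \Omega \rangle$ on $\cR(\Z)$ is regular. It is
primary because the weak closure has not changed, and it is a KMS state by (c)
and \eqref{covariance}.
\end{proof}

\section{Ground states}

The bound of Lemma~\ref{l4.1} improves as the temperature decreases. So the
last part of the theorem, cf.\ \cite[Prop.~5.3]{Bu1}, needs no further
estimate.

\begin{proposition} \label{p5.1}
For every real $V \in C_0(\RR^d)$, the dynamics $\alpha$ of $\cR(\Z)$ has a
regular pure ground state.
\end{proposition}

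\begin{proof}
Let $\Lambda_n \nearrow \Z$ and $\beta_n \to \infty$. Any weak-$*$ limit point
of the states $\omega^{\Lambda_n}_{\beta_n}$ on $\cK(\Z)$ is a ground state by
(a), and it is tight by Lemma~\ref{l4.1}. By (b) and Lemma~\ref{l4.2} there is
a tight pure ground state on $\cK(\Z)$. Lemma~\ref{l4.3} extends its GNS
representation to a regular representation of $\cR(\Z)$, which is again
irreducible. By \eqref{covariance}, the dynamics is still implemented by the
group $U$, which fixes $\Omega$ and has a nonnegative generator. So
$\langle \Omega, \pi(\cdot) \Omega \rangle$ is the required state.
\end{proof}

\section{Conclusions}

Propositions~\ref{p3.3}, \ref{p4.4} and \ref{p5.1} contain the three main
results of \cite{Bu1}. The one-particle examples in Sec.~6 of that article are
independent of them and have not been considered here.

The proof separates the roles of the assumptions. The decay of the potential
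is used only in Lemma~\ref{l2.1}, which keeps the evolution inside the two
algebras. The estimates governing the thermodynamic limit and the regularity
of the states, Lemmas~\ref{l3.2} and~\ref{l4.1}, depend on the size of the
interaction only through \eqref{kappa}. The arguments therefore apply
unchanged to any countable graph of bounded degree and to real potentials in
$C_0(\RR^d)$ which vary from bond to bond with uniformly bounded norms. They
do not cover unbounded couplings. For harmonic couplings combined with bounded
on-site perturbations, Kanda \cite{Ka} has recently shown that the limit
dynamics can fail to preserve the resolvent algebra.

\end{document}
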